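\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}

\title{A sharp finite-dimensional form of Schoenberg's theorem for real and complex Hilbert spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a locally compact group with neutral element $e_L$. Berg, Peron and Porcu proved that a continuous function $f(z,u)$ which is positive definite on the product of the complex Hilbert sphere and $L$ is a series in $z^m\overline z^n$ with positive definite coefficient functions. We assume positive definiteness only for the unit sphere of $\C^q$, for a single $q\ge2$, and show that $f$ is within $f(1,e_L)/(q-1)$ of such a series, uniformly on the closed disc times $L$. The constant is best possible for every $q$, and the Hilbert sphere theorem follows by letting $q\to\infty$. We also answer a question of these authors by proving that the disc polynomials satisfy
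$$
|R^\alpha_{m,n}(z)-z^m\overline z^n|\le\frac1{(\alpha+1)(1-|z|^2)},\qquad \alpha\ge0,\ |z|<1,\ m,n\ge0.
$$
For the real sphere $\S^d$ the best constant in the approximation theorem is $1/d$.
\end{abstract}

\section{Introduction and main results}

Schoenberg \cite{S} showed that positive definite functions on the unit sphere $\S^d$ of $\R^{d+1}$ are Gegenbauer series with non-negative coefficients, and that on the Hilbert sphere they are power series with non-negative coefficients. In this paper we determine how far a function of the first kind can be from those of the second kind, for real as well as complex spheres.

Throughout, $L$ is a locally compact group with neutral element $e_L$, and $\cP(L)$ is the cone of continuous positive definite functions on $L$. A continuous function $f:[-1,1]\times L\to\C$ belongs to $\cP(\S^d,L)$ if
\begin{equation}\label{eq:kernel}
((\xi,u),(\eta,v))\mapsto f(\xi\cdot\eta,u^{-1}v)
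\end{equation}
is a positive definite kernel on $\S^d\times L$, meaning that all its finite matrices are positive semidefinite. We write $\|\cdot\|$ for the supremum norm, so that $\|f\|=f(1,e_L)$ for such $f$, and $\|\varphi\|=\varphi(e_L)$ for $\varphi\in\cP(L)$.

Let $R_n^{(\alpha,\beta)}=P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1)$ be the normalized Jacobi polynomials, and put $c_k(d,x)=R_k^{(d/2-1,d/2-1)}(x)$. Berg and Porcu extended Schoenberg's expansion as follows.

\begin{thm}\label{thm:BP}{\rm (Theorem 3.3 in \cite{BP})}
The class $\cP(\S^d,L)$ consists of the functions
$$
f(x,u)=\sum_{k=0}^\infty\varphi_{k,d}(u)c_k(d,x),\qquad \varphi_{k,d}\in\cP(L),\quad\sum_k\varphi_{k,d}(e_L)<\infty.
$$
The $\varphi_{k,d}$ are uniquely determined by $f$.
\end{thm}

The class belonging to the real Hilbert sphere is $\cP(\S^\infty,L)=\bigcap_d\cP(\S^d,L)$. By \cite[Theorem 3.10]{BP} it has the same description with $x^k$ in place of $c_k(d,x)$. Our first result is a version of that theorem which needs only one dimension.

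\begin{thm}\label{thm:real}
Let $d\ge2$ and $f\in\cP(\S^d,L)$. There exist $\psi_k\in\cP(L)$ with $\sum_k\psi_k(e_L)=f(1,e_L)$ such that
$$
\Big|f(x,u)-\sum_{k=0}^\infty\psi_k(u)x^k\Big|\le\frac{f(1,e_L)}{d},\qquad x\in[-1,1],\ u\in L,
$$
and the left-hand side vanishes for $x=\pm1$. The constant is best possible for every $d$ and $L$: the function $f(x,u)=c_2(d,x)$ satisfies $\|f-g\|\ge1/d$ for all $g\in\cP(\S^\infty,L)$.
\end{thm}

This is proved in Section 2.

\bigskip

We turn to the unit sphere $\Omega_{2q}$ of $\C^q$, $q\ge2$. Let $\D$ be the open unit disc, and let $\cP(\Omega_{2q},L)$ consist of the continuous $f:\overline\D\times L\to\C$ for which \eqref{eq:kernel}, now with the hermitian scalar product, is positive definite on $\Omega_{2q}\times L$. The disc polynomials are defined for $\alpha>-1$ by
$$
R^\alpha_{m,n}(z)=z^{m-n}R_n^{(\alpha,m-n)}(2|z|^2-1),\qquad R^\alpha_{n,m}=\overline{R^\alpha_{m,n}},\qquad m\ge n\ge0.
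$$
For trivial $L$ the next theorem goes back to Menegatto and Peron \cite{MP}.

\begin{thm}\label{thm:MP}{\rm (Theorem 6.1 in \cite{BPP1})}
The class $\cP(\Omega_{2q},L)$ consists of the functions
$$
f(z,u)=\sum_{m,n=0}^\infty\varphi^{q-2}_{m,n}(u)R^{q-2}_{m,n}(z),\qquad\varphi^{q-2}_{m,n}\in\cP(L),\quad\sum_{m,n}\varphi^{q-2}_{m,n}(e_L)<\infty.
$$
The $\varphi^{q-2}_{m,n}$ are uniquely determined by $f$.
\end{thm}

Put $\cP(\Omega_\infty,L)=\bigcap_q\cP(\Omega_{2q},L)$. Christensen and Ressel \cite{CR} described this class for trivial $L$ by means of Choquet theory, and Berg, Peron and Porcu used their result to obtain the general case.

\begin{thm}\label{thm:BPP}{\rm (Theorems 1.5 and 1.6 in \cite{BPP2})}
The class $\cP(\Omega_\infty,L)$ consists of the functions
\begin{equation}\label{eq:power}
f(z,u)=\sum_{m,n=0}^\infty\varphi_{m,n}(u)z^m\overline z^n,\qquad\varphi_{m,n}\in\cP(L),\quad\sum_{m,n}\varphi_{m,n}(e_L)<\infty.
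\end{equation}
For fixed $m,n$ one has $\varphi^{q-2}_{m,n}\to\varphi_{m,n}$ as $q\to\infty$, uniformly on compact subsets of $L$.
\end{thm}

Later work has widened the setting of these theorems. Guella and Menegatto treated more general products \cite{GM2}, as well as Fourier--Jacobi series and projective spaces \cite{GM1}. Bilyk and Grabner \cite{BG} allowed singular kernels, and Damase and Pascoe \cite{DP} allowed operator-valued and partially defined functions. Relations between the coefficients in different dimensions are given in \cite{BMP,MNPR}. As far as we know, the uniform distance from the finite-dimensional classes to their limit has not been estimated before. Our model for such a statement is the finite de Finetti theorems of Diaconis and Freedman \cite{DF}, one of which is a finite form of Schoenberg's theorem for Euclidean spaces. The main result of the paper is the following.

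\begin{thm}\label{thm:main}
Let $q\ge2$ and $f\in\cP(\Omega_{2q},L)$. There exist $\psi_{m,n}\in\cP(L)$ with $\sum_{m,n}\psi_{m,n}(e_L)=f(1,e_L)$ such that
$$
\Big|f(z,u)-\sum_{m,n=0}^\infty\psi_{m,n}(u)z^m\overline z^n\Big|\le\frac{f(1,e_L)}{q-1},\qquad z\in\overline\D,\ u\in L,
$$
and the left-hand side vanishes for $|z|=1$. The constant is best possible for every $q$ and $L$: the function $f(z,u)=R^{q-2}_{1,1}(z)$ satisfies $\|f-g\|\ge1/(q-1)$ for all $g\in\cP(\Omega_\infty,L)$.
\end{thm}

The bound does not involve the modulus of continuity of $f$. The obvious choice $\psi_{m,n}=\varphi^{q-2}_{m,n}$ fails near the unit circle, see Remark~\ref{rem:final}. Instead we replace $R^{q-2}_{m,n}$ by monomials in which both exponents are raised by roughly $mn/(q-1)$.

Inside the disc the obvious choice does work. The closing remark of \cite{BPP2} leaves open whether, for fixed $z\in\D$, the convergence $R^\alpha_{m,n}(z)\to z^m\overline z^n$ as $\alpha\to\infty$ is uniform in $m$ and $n$. Schoenberg's proof in the real case rests on the corresponding fact for $c_k(d,x)$. The answer is affirmative.

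\begin{thm}\label{thm:disc}
For real $\alpha\ge0$, all $m,n\ge0$ and $z\in\D$,
$$
|R^\alpha_{m,n}(z)-z^m\overline z^n|\le\frac1{(\alpha+1)(1-|z|^2)}.
$$
Equality holds for $m=n=1$, $z=0$.
\end{thm}

Letting $q\to\infty$ in Theorem~\ref{thm:main} gives a proof of Theorem~\ref{thm:BPP} which uses neither \cite{CR} nor any smoothness theorem. The coefficient functions in fact converge uniformly on all of $L$, even after summation over the indices.

\begin{cor}\label{cor:limit}
Every $f\in\cP(\Omega_\infty,L)$ has an expansion \eqref{eq:power}, and for $q\ge2$
\begin{equation}\label{eq:l1}
\sum_{m,n=0}^\infty\|\varphi^{q-2}_{m,n}-\varphi_{m,n}\|\le2\sum_{m,n=0}^\infty\min\Big(1,\frac{mn}q\Big)\varphi_{m,n}(e_L).
\end{equation}
Likewise, for $f(x,u)=\sum_k\varphi_k(u)x^k$ in $\cP(\S^\infty,L)$ and $d\ge2$,
\begin{equation}\label{eq:l1real}
\sum_{k=0}^\infty\|\varphi_{k,d}-\varphi_k\|\le2\sum_{k=0}^\infty\min\Big(1,\frac{k(k-1)}{2(d+1)}\Big)\varphi_k(e_L).
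\end{equation}
Both right-hand sides tend to $0$ as the dimension tends to infinity.
\end{cor}

Section 3 contains the proofs of Theorems~\ref{thm:main} and \ref{thm:disc} and of Corollary~\ref{cor:limit}.

\section{Proofs in the case of real spheres}

The first three lemmas are stated so that they also cover complex spheres. Standard facts about Jacobi polynomials are taken from \cite[Chapter IV]{Sz}. We write $D=t\,d/dt$.

\begin{lemma}\label{lem:elem}
Let $\lambda>0$.
\begin{enumerate}
\item[{\rm(i)}] If $0<t\le s$, $E\in C^1([t,s])$ and $E(s)=0$, then
$$
E(t)=t^\lambda\int_t^s\tau^{-\lambda-1}(\lambda E-DE)(\tau)\,d\tau.
$$
In particular, if $E-DE/\lambda\le C$ on $[t,s]$ with $C\ge0$, then $E(t)\le C$.
\item[{\rm(ii)}] For $0\le t\le1$ and $\delta\ge0$ we have $t^\lambda-t^{\lambda+\delta}\le\delta/(e\lambda)$.
\item[{\rm(iii)}] For $\mu\ge0$ put $h(\mu)=(\mu+1)^{\mu+1}/\mu^\mu$, with $h(0)=1$. Then $t^\mu(1-t)\le1/h(\mu)$ for all $t\ge0$, and
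$$
h(\mu)\ge1+e\mu\quad(\mu\ge0),\qquad h(\mu)\ge\tfrac83\big(\mu+\tfrac12\big)\quad(\mu\ge1).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), differentiate $t^{-\lambda}E$. For (ii), use $1-t^\delta\le\delta\log(1/t)$ and $t^\lambda\log(1/t)\le1/(e\lambda)$. In (iii) the maximum is attained at $t=\mu/(\mu+1)$. Since $\log h(\mu)=1+\int_\mu^{\mu+1}\log x\,dx$, Jensen's inequality gives for $\mu>0$
$$
h'(\mu)=h(\mu)\int_\mu^{\mu+1}\frac{dx}x\ge h(\mu)\exp\Big(-\int_\mu^{\mu+1}\log x\,dx\Big)=e.
$$
It remains to note that $h(0)=1$, $h(1)=4$ and $e>8/3$.
\end{proof}

For $a>0$, $\beta>-1$, $\gamma\ge0$ and $n\in\N_0$ we define
\begin{equation}\label{eq:y}
p(t)=R_n^{(a-1,\beta)}(2t-1),\qquad y(t)=t^\gamma p(t),\qquad0\le t\le1,
\end{equation}
together with the numbers
$$
\ell=n+\gamma,\quad A=n(n+\beta),\quad N=p'(1)=n+\frac Aa,\quad B=N(N+\beta),
$$
$$
\La=N+\gamma=\ell+\frac Aa.
$$
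Thus $t^\La$ is the power which is tangent to $y$ at $t=1$. For $n\ge1$ and $j=1,2$, let $p_j,y_j,\La_j$ be obtained from $p,y,\La$ on replacing $(a,n)$ by $(a+j,n-1)$. Then $\La_j\ge\ell-1$. We abbreviate $\mu=\La_2$. Expanding $(a+2)(\mu-\gamma)=(n-1)(n+\beta+a+1)$ gives
\begin{equation}\label{eq:mu}
a\La=(a+2)\mu+a+1+\beta-2\gamma.
\end{equation}

\begin{lemma}\label{lem:ident}
We have $0\le y(t)\le t^\La$ between the largest zero of $p$ and $1$ (on all of $[0,1]$ if $n=0$). For $n\ge1$ and $0<t\le1$,
\begin{align}
Dy-\ell y&=\frac Aa\,y_1,\label{eq:first}\\
Dy-\La y&=\frac B{a+1}(1-t)\,y_2.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
The zeros of $p$ lie in $]0,1[$, so $p(t)=\prod_i(1-\lambda_i(1-t))$ with $\lambda_i>1$ and $\sum_i\lambda_i=N$. To the right of all zeros, the $i$-th factor lies between $0$ and $t^{\lambda_i}$ by Bernoulli's inequality. This proves the first claim.

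The polynomial $p$ is a multiple of ${}_2F_1(-n,n+\beta+a;\beta+1;t)$. Acting term by term, we see that $tp'-np$ and $V:=tp''+(\beta+1)p'$ are multiples of
$$
{}_2F_1(1-n,n+\beta+a;\beta+1;t)\quad\mbox{and}\quad{}_2F_1(1-n,n+\beta+a+1;\beta+1;t),
$$
that is, of $p_1$ and $p_2$ respectively. Evaluation at $t=1$ gives $tp'-np=(A/a)p_1$, which is \eqref{eq:first}.

Jacobi's differential equation can be written $a(tp'-Np)=(1-t)V$. Differentiate it at $t=1$ and insert $p''(1)=V(1)-(\beta+1)N$. The result is $a(V(1)-B)=-V(1)$. Hence $V=\frac{aB}{a+1}p_2$, and \eqref{eq:second} follows.
\end{proof}

Only exponents in $\ell+\N_0$ will correspond to monomials, so $\La$ has to be rounded. We mix two neighbouring exponents, with a small bias towards the larger one. For $n\ge1$ write $\La=\kappa+\rho$ with $\kappa\in\ell+\N_0$ and $0\le\rho<1$, and put
\begin{equation}\label{eq:G}
\delta=\frac{4\La}{3a},\qquad\theta=\min(1,\rho+\delta),\qquad G(t)=(1-\theta)t^\kappa+\theta t^{\kappa+1}.
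\end{equation}

\begin{lemma}\label{lem:round}
On $[0,1]$ we have $t^\La-G\le1/(2a)$, and for every $b\ge A/\La$
$$
\frac a\La(\La G-DG)\le(1-\theta)\,\frac b{h(\kappa)}\Big(1+\frac4{3b}\Big)^{-\kappa}.
$$
\end{lemma}

\begin{proof}
By convexity in the exponent, $G\ge t^{\kappa+\theta}\ge t^{\La+\delta}$. So Lemma~\ref{lem:elem}(ii) gives $t^\La-G\le4/(3ea)<1/(2a)$. Next,
$$
\La G-DG=t^\kappa\big[(1-\theta)\rho(1-t)-(\theta-\rho)t\big].
$$
If $\theta=1$ this is $\le0$, as required. Otherwise $\theta-\rho=\delta$. Since $\rho\le\La-\ell=A/a$, we get
$$
\frac a\La(\La G-DG)\le(1-\theta)t^\kappa\Big[b(1-t)-\frac43t\Big]
=(1-\theta)\,b\Big(1+\frac4{3b}\Big)^{-\kappa}s^\kappa(1-s),
$$
where $s=(1+\frac4{3b})t$. Now apply Lemma~\ref{lem:elem}(iii).
\end{proof}

Theorem~\ref{thm:real} will follow from its special case for a single polynomial.

\begin{prop}\label{prop:real}
For $d\ge2$ and $k\ge0$ there is a convex combination $Q_k$ of at most two of the monomials $x^{k+2j}$, $j\in\N_0$, such that $|c_k(d,x)-Q_k(x)|\le1/d$ on $[-1,1]$.
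\end{prop}

\begin{proof}
Write $c_k=c_k(d,\cdot)$. By parity we may assume $0\le x\le1$.

\medskip\noindent{\it Degrees $k\le3$.} For $k\le2$ take $Q_k=x^k$, noting that $c_2=x^2-(1-x^2)/d$. We have $c_3=x^3-3x(1-x^2)/d$, and we take $Q_3=(1-2/d)x^3+(2/d)x^5$. Then, with $t=x^2$,
$$
d^2(Q_3-c_3)^2=t(1-t)^2(3-2t)^2=\frac{27}{10}\cdot\frac{10t}3(1-t)^2\Big(1-\frac{2t}3\Big)^2\le\frac{27}{10}\Big(\frac45\Big)^5<1
$$
by the inequality of the arithmetic and geometric means.

\medskip\noindent{\it A reduction for $k\ge4$.} Write $k=2n+\varepsilon$ with $\varepsilon\in\{0,1\}$, and take $a=d/2$, $\beta=\varepsilon-1/2$, $\gamma=\varepsilon/2$ in \eqref{eq:y}. The quadratic transformations of Jacobi polynomials give $c_k(x)=y(x^2)$, and
$$
\ell=\frac k2,\quad A=\ell\big(\ell-\tfrac12\big),\quad B=\La\big(\La-\tfrac12\big),\quad K:=2\La=\frac{k(k+d-1)}d.
$$
Let $x_k>0$ be the largest zero of $c_k'=Kc_{k-1}(d+2,\cdot)$. On $[x_k,1]$ the function $c_k$ increases from a negative value to $1$. The zeros of $c_k''$ lie to the left of $x_k$, and $y_2(x^2)=c_{k-2}(d+4,x)=c_k''(x)/c_k''(1)$. Therefore the first claim of Lemma~\ref{lem:ident} gives
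\begin{equation}\label{eq:arch}
c_k(x)\le x^K,\qquad c_k'(x)\le Kx^{d(K-1)/(d+2)},\qquad y_2(x^2)\le x^{2\mu}\qquad(x_k\le x\le1).
\end{equation}
From $(1-x^2)c_k''-dxc_k'+dKc_k=0$ it follows that Sonin's function $c_k^2+(1-x^2)(c_k')^2/(dK)$ has derivative $2(d-1)x(c_k')^2/(dK)\ge0$. Hence $|c_k|\le-c_k(x_k)$ on $[0,x_k]$. Every admissible $Q_k$ is non-negative and increasing on $[0,1]$, so
$$
|Q_k(x)-c_k(x)|\le Q_k(x_k)-c_k(x_k),\qquad0\le x\le x_k.
$$
It is thus enough to prove the estimate on $[x_k,1]$.

\medskip\noindent{\it The case $k\ge4$, $d\ge4$.} Here $a\ge2$, $\kappa\ge\ell\ge2$ and $\mu\ge1$. Take $Q_k(x)=G(x^2)$ with $G$ from \eqref{eq:G}, put $E=G-y$, and let $x_k^2\le t\le1$. By \eqref{eq:arch} and Lemma~\ref{lem:round}, $-E\le t^\La-G\le1/d$.

For the upper bound, \eqref{eq:second}, \eqref{eq:mu}, \eqref{eq:arch} and Lemma~\ref{lem:elem}(iii) yield
$$
\frac a\La(Dy-\La y)\le\Big(\frac{a+2}{a+1}\,\mu+\frac12\Big)(1-t)t^\mu\le\frac38\cdot\frac{a+2}{a+1}.
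$$
We use Lemma~\ref{lem:round} with $b=\kappa-1/2\ge A/\La$. Then $b/h(\kappa)\le3/8$, and the inequality $\log(1+v)\ge2v/(2+v)$, $v\ge0$, gives
$$
\kappa\log\Big(1+\frac4{3b}\Big)\ge\frac43\cdot\frac\kappa{\kappa+1/6}\ge\frac{16}{13}>\log3.
$$
So $\frac a\La(\La G-DG)\le(1-\theta)/8$. Adding the two bounds, we obtain
\begin{equation}\label{eq:sum}
\frac a\La(\La E-DE)\le\frac12+\frac18\Big(\frac3{a+1}-\theta\Big).
\end{equation}
If $\kappa\ge5/2$, then $\delta\ge3/a$. If $\kappa=2$, then $\ell=2$ and $\rho=A/a=3/a$. In both cases $\theta\ge\min(1,3/a)\ge3/(a+1)$. The right-hand side of \eqref{eq:sum} is therefore at most $1/2$. As $E(1)=0$, Lemma~\ref{lem:elem}(i) shows that $E\le1/(2a)=1/d$.

\medskip\noindent{\it The case $k\ge4$, $d\in\{2,3\}$.} Sz\'asz \cite{Sza} proved that $|c_k(x_k)|$ decreases with $k$, and we recall the argument. With $v=c_k'/(k+d-1)$ one has $c_{k+1}=xc_k-(1-x^2)v$ and $c_{k+1}'=(k+1)(c_k+xv)$. Consequently
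$$
T:=c_k^2+(1-x^2)v^2=c_{k+1}^2+(1-x^2)\Big(\frac{c_{k+1}'}{k+1}\Big)^2,\qquad T'=\frac{2(d-1)}{k+1}\,v\,c_{k+1}'.
$$
The zeros of $c_k'$ and $c_{k+1}'$ interlace, so $T'\le0$ on $[x_k,x_{k+1}]$, and $c_{k+1}(x_{k+1})^2\le c_k(x_k)^2$.

The minimum of $c_4$ is $-3/7$ for $d=2$ and $-1/4$ for $d=3$, so these numbers are lower bounds for $c_k$ on $[x_k,1]$. Put $\nu=dK/(d+2)$ and $w=x^\nu$. By \eqref{eq:arch} we have $c_k'\le Kx^{\nu-1}$, and integration from $x$ to $1$ gives $c_k\ge(1+2/d)w-2/d$. Thus on $[x_k,1]$
$$
c_k+\frac1d\ge M(w):=\begin{cases}\max\big(\frac1{14},\,2w-\frac12\big),&d=2,\\[2pt]\max\big(\frac1{12},\,\frac53w-\frac13\big),&d=3.\end{cases}
$$
The corner of $M$ is at $w=2/7$ and $w=1/4$ respectively. Since $(2/7)^{5/2}<1/14$ and $(1/4)^{5/2}<1/12$, the convex function $w^{5/2}$ lies below $M$ at the corner. It also does so at $0$ and $1$, hence on all of $[0,1]$.

Let $J$ be the integer of the same parity as $k$ with $2K-2<J\le2K$, and take $Q_k=x^J$. Since $K\ge k\ge4$, we have $J\ge k$ and $J\ge3K/2\ge5\nu/2$. Therefore $Q_k\le w^{5/2}\le c_k+1/d$. In the other direction, $c_k-Q_k\le x^K-x^{2K}\le1/4$.
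\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:real}:}

Expand $f$ as in Theorem~\ref{thm:BP} and put $g(x,u)=\sum_k\varphi_{k,d}(u)Q_k(x)$. By Proposition~\ref{prop:real},
$$
\|f-g\|\le\frac1d\sum_k\varphi_{k,d}(e_L)=\frac{f(1,e_L)}d,
$$
and $f=g$ for $x=\pm1$ because $Q_k(\pm1)=(\pm1)^k=c_k(d,\pm1)$. By absolute convergence we may collect equal powers and write $g=\sum_k\psi_k(u)x^k$. Each $\psi_k$ is a non-negative linear combination of $\varphi_{0,d},\ldots,\varphi_{k,d}$, so it belongs to $\cP(L)$, and $\sum_k\psi_k(e_L)=g(1,e_L)=f(1,e_L)$.

Now let $g\in\cP(\S^\infty,L)$ be arbitrary. Testing it on $r$ orthonormal vectors gives $rg(1,e_L)+r(r-1)g(0,e_L)\ge0$ for every $r$, so $g(0,e_L)\ge0$. Since $c_2(d,0)=-1/d$, the last assertion follows.
\hfill$\square$

\section{Proofs in the case of complex spheres}

By complex conjugation it suffices to study $R^\alpha_{m,n}$ for $m\ge n$. In this section we take
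$$
a=\alpha+1,\qquad\beta=m-n,\qquad\gamma=\beta/2
$$
in \eqref{eq:y}. Then $\ell=(m+n)/2$, $A=mn\le\ell^2$ and
$$
B=\frac{mn(m+a)(n+a)}{a^2}=\La^2-\gamma^2\le\La^2.
$$
For $z=\zeta\sqrt t$ with $|\zeta|=1$ we have
\begin{equation}\label{eq:radial}
R^\alpha_{m,n}(z)=\zeta^\beta y(t),\qquad z^{m+j}\overline z^{n+j}=\zeta^\beta t^{\ell+j}.
\end{equation}

The local maxima of $|y|$ need not be monotone, so the reduction used in Section 2 is not available. In its place we use the addition formula of \v{S}apiro \cite{Sa} and Koornwinder \cite{K}. When its two points coincide, it states that for $\alpha>0$ and $z\in\overline\D$
\begin{equation}\label{eq:add}
\sum_{i=0}^m\sum_{j=0}^nC_{i,j}(1-|z|^2)^{i+j}\big|R^{\alpha+i+j}_{m-i,n-j}(z)\big|^2=1,
\end{equation}
where
$$
C_{i,j}=\frac\alpha{\alpha+i+j}\binom mi\binom nj\frac{(\alpha+n+1)_i(\alpha+m+1)_j}{(\alpha+j)_i(\alpha+i)_j}>0.
$$
(Both sides are rational in $\alpha$, so the case of integer $\alpha$ implies the general one.) Two terms of this sum give a first order differential inequality for $y$ on the whole interval.

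\begin{prop}\label{prop:key}
Let $a>1$, $n\ge1$ and $\La^*=a^2\La/(a^2-1)$. Then
\begin{equation}\label{eq:key}
\Big|y-\frac{Dy}{\La^*}\Big|\le\frac1a\quad\mbox{on }]0,1],\qquad|y-t^{\La^*}|\le\frac1a\quad\mbox{on }[0,1].
\end{equation}
Moreover, for all $a\ge1$ and $n\ge0$,
\begin{equation}\label{eq:global}
-\frac1a\le y(t)\le\max\Big(t^\La,\frac1a\Big),\qquad0\le t\le1.
\end{equation}
\end{prop}

\begin{proof}
We have $C_{0,0}=1$ and $C_{1,1}=\frac{a-1}{a+1}B$, so \eqref{eq:add} implies
$$
y^2+\frac{a-1}{a+1}B(1-t)^2y_2^2\le1.
$$
Put $W=y-Dy/\La$. By \eqref{eq:second} and $B\le\La^2$ we have $(a+1)^2W^2\le B(1-t)^2y_2^2$, and hence $y^2+(a^2-1)W^2\le1$. Convexity of the square now gives
$$
\Big(y-\frac{Dy}{\La^*}\Big)^2=\Big(\frac1{a^2}\,y+\frac{a^2-1}{a^2}\,W\Big)^2\le\frac{y^2+(a^2-1)W^2}{a^2}\le\frac1{a^2}.
$$
This is the first inequality in \eqref{eq:key}. The second follows from Lemma~\ref{lem:elem}(i) with $\lambda=\La^*$, $s=1$ and $E=\pm(y-t^{\La^*})$, and from continuity at $t=0$.

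The same lemma, with $s$ the largest zero of $p$ and $E=\pm y$, shows that $|y|\le1/a$ on $[0,s]$. On $[s,1]$ we have $0\le y\le t^\La$ by Lemma~\ref{lem:ident}. This proves \eqref{eq:global} for $a>1$, $n\ge1$. It extends to $a=1$ by continuity, and it is trivial for $n=0$, where $y=t^\La$.
\end{proof}

\begin{prop}\label{prop:complex}
For $q\ge2$ and $m,n\ge0$ there is a convex combination $Q_{m,n}$ of at most two of the monomials $z^{m+j}\overline z^{n+j}$, $j\in\N_0$, such that
$$
|R^{q-2}_{m,n}(z)-Q_{m,n}(z)|\le\frac1{q-1},\qquad z\in\overline\D.
$$
\end{prop}

\begin{proof}
Here $a=q-1$. By \eqref{eq:radial} we must approximate $y$ within $1/a$ on $[0,1]$ by a convex combination of at most two powers of $t$ with exponents in $\ell+\N_0$. If $n=0$, then $y=t^\ell$. If $m=n=1$, then $y=t-(1-t)/a$ and we use $t$. We may therefore assume $n\ge1$ and $\ell\ge3/2$, so that $\mu\ge1/2$.

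\medskip\noindent{\it The case $a\ge2$, $\La\ge3a/4$.} Choose $\sigma\in\ell+\N_0$ with $\La^*\le\sigma<\La^*+1$. By \eqref{eq:key}, $t^\sigma-y\le t^{\La^*}-y\le1/a$. Lemma~\ref{lem:elem}(ii) gives
$$
t^\La-t^\sigma\le\frac{\sigma-\La}{e\La}\le\frac1e\Big(\frac1{a^2-1}+\frac4{3a}\Big)\le\frac2{ea},
$$
so $y-t^\sigma\le1/a$ by \eqref{eq:global}.

\medskip\noindent{\it The case $a\ge2$, $\La<3a/4$.} We use $G$ from \eqref{eq:G} and put $E=G-y$. By \eqref{eq:global} and Lemma~\ref{lem:round}, $-E\le1/a$. Applied to $y_2$, inequality \eqref{eq:global} gives $y_2\le\max(t^\mu,1/(a+2))$. By \eqref{eq:mu},
$$
\frac{a\La}{a+1}=\frac{a+2}{a+1}\,\mu+1\le\frac43\,\mu+1.
$$
Hence \eqref{eq:second}, $B\le\La^2$ and Lemma~\ref{lem:elem}(iii) yield
$$
\frac a\La(Dy-\La y)\le\max\Big(\frac{1+4\mu/3}{1+e\mu},\ \frac{a\La}{(a+1)(a+2)}\Big)\le\frac34.
$$
Here we used that the first quotient decreases in $\mu$ and is less than $5/7$ at $\mu=1/2$. Lemma~\ref{lem:round} with $b=\kappa\ge\ell\ge A/\La$ and Bernoulli's inequality give
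$$
\frac a\La(\La G-DG)\le\frac1e\Big(1+\frac4{3\kappa}\Big)^{-\kappa}\le\frac3{7e}<\frac14.
$$
Thus $E-DE/\La\le1/a$ on $]0,1]$, and $E\le1/a$ by Lemma~\ref{lem:elem}(i).

\medskip\noindent{\it The case $a=1$.} We have $|y|\le1$ by \eqref{eq:global}, and we claim that $y>-1$ on $]0,1]$. By Theorem~\ref{thm:MP} the kernel $R^0_{m,n}(\xi\cdot\eta)$ is positive definite on $\Omega_4$, so it equals $\langle\Phi(\xi),\Phi(\eta)\rangle$ for unit vectors $\Phi(\xi)$ in some Hilbert space. Suppose $y(r^2)=-1$ with $0<r<1$. Then $\Phi(r,\zeta\sqrt{1-r^2})=-\Phi(1,0)$ whenever $|\zeta|=1$, and so $R^0_{m,n}(r^2+(1-r^2)\zeta)=1$ for all such $\zeta$. The moduli of these arguments fill an interval. This is impossible, because $y^2=t^\beta p^2$ is a non-constant polynomial.

Thus $1+y(r^2)$ is a polynomial in $r$ which is positive on $]0,1]$ and equals $2$ at $r=1$. It is bounded below by $cr^i$ on $[0,1]$ for some $c>0$ and $i\in\N_0$, and by $1$ near $r=1$. Hence $t^\sigma\le1+y(t)$ on $[0,1]$ for all sufficiently large $\sigma\in\ell+\N_0$, and then $|y-t^\sigma|\le1$.
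\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}

Expand $f$ as in Theorem~\ref{thm:MP} and put $g(z,u)=\sum_{m,n}\varphi^{q-2}_{m,n}(u)Q_{m,n}(z)$. Proposition~\ref{prop:complex} gives
$$
\|f-g\|\le\frac1{q-1}\sum_{m,n}\varphi^{q-2}_{m,n}(e_L)=\frac{f(1,e_L)}{q-1},
$$
and $f=g$ for $|z|=1$ by \eqref{eq:radial}. The coefficient $\psi_{m,n}$ of $z^m\overline z^n$ in $g$ is a non-negative linear combination of the functions $\varphi^{q-2}_{m-j,n-j}$, $0\le j\le\min(m,n)$. So $\psi_{m,n}\in\cP(L)$, and $\sum\psi_{m,n}(e_L)=g(1,e_L)=f(1,e_L)$.

As in the real case, every $g\in\cP(\Omega_\infty,L)$ satisfies $g(0,e_L)\ge0$, whereas $R^{q-2}_{1,1}(0)=-1/(q-1)$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:disc}:}

By \eqref{eq:radial} we must show that $|y-t^\ell|\le1/(a(1-t))$, and we may assume $n\ge1$ and $0<t<1$. Since $\La\ge\ell$, \eqref{eq:global} gives $y-t^\ell\le1/a$. If $t^{\ell-1}\le1/a$, it also gives
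$$
t^\ell-y\le\frac{1+t}a\le\frac1{a(1-t)}.
$$
Suppose that $t^{\ell-1}>1/a$. Then \eqref{eq:global} for $y_1$, together with $\La_1\ge\ell-1\ge0$, shows that $y_1(\tau)\le\tau^{\ell-1}$ for $t\le\tau\le1$. By Lemma~\ref{lem:elem}(i) and \eqref{eq:first},
$$
t^\ell-y(t)=\frac Aa\,t^\ell\int_t^1\tau^{-\ell-1}y_1(\tau)\,d\tau\le\frac{\ell^2}a\,t^{\ell-1}(1-t).
$$
This is at most $1/(a(1-t))$, because Lemma~\ref{lem:elem}(iii) gives
$$
\ell\,t^{(\ell-1)/2}(1-t)\le\frac\ell{1+e(\ell-1)/2}\le1.
$$
Finally, $R^\alpha_{1,1}(0)=-1/(\alpha+1)$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:limit}:}

Let $f\in\cP(\Omega_\infty,L)$, and let $g_q=\sum\psi^q_{m,n}(u)z^m\overline z^n$ be the series given by Theorem~\ref{thm:main}, so that $\|f-g_q\|\to0$. For each $u$ the coefficients of $g_q(\cdot,u)$ belong to the set $\mathcal K$ of complex double sequences $(s_{m,n})$ with $\sum|s_{m,n}|\le\|f\|$. This set is compact in the product topology. The map $(s_{m,n})\mapsto\sum s_{m,n}z^m\overline z^n$ from $\mathcal K$ to $C(\{|z|\le1/2\})$ is continuous, and it is injective by uniqueness of Taylor coefficients. Each coefficient is therefore a uniformly continuous function on its compact image.

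It follows that $\psi^q_{m,n}$ converges uniformly on $L$ as $q\to\infty$. The limit $\varphi_{m,n}$ belongs to $\cP(L)$, and $\sum\varphi_{m,n}(e_L)\le\|f\|$ by Fatou's lemma. Dominated convergence gives \eqref{eq:power} for $|z|<1$, and continuity extends it to $\overline\D$.

By the Schur product theorem, $z^m\overline z^n$ is positive definite on every $\Omega_{2q}$. (This also gives the easy half of Theorem~\ref{thm:BPP}.) By \eqref{eq:radial} and Theorem~\ref{thm:MP} we can thus write
$$
z^m\overline z^n=\sum_{j=0}^{\min(m,n)}\pi^{m,n}_jR^{q-2}_{m-j,n-j}(z),\qquad\pi^{m,n}_j\ge0,\quad\sum_j\pi^{m,n}_j=1.
$$
For $m\ge n$, comparison of leading coefficients shows that
$$
\pi^{m,n}_0=\pi_0^{n,m}=\frac{(q-1)_n}{(m+q-1)_n}=\prod_{i=0}^{n-1}\Big(1-\frac m{m+q-1+i}\Big)\ge1-\frac{mn}q.
$$
Substituting in \eqref{eq:power} and using uniqueness of the coefficients, we find
$$
\varphi^{q-2}_{m,n}-\varphi_{m,n}=-(1-\pi_0^{m,n})\varphi_{m,n}+\sum_{j\ge1}\pi_j^{m+j,n+j}\varphi_{m+j,n+j}.
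$$
The sum of the norms of these functions is at most $2\sum(1-\pi_0^{m,n})\varphi_{m,n}(e_L)$, which proves \eqref{eq:l1}.

In the same way $x^k$ is a convex combination of the $c_{k-2j}(d,x)$, cf.\ \cite{MNPR}. The weight of $c_k(d,x)$ is
$$
\prod_{i=1}^{k-1}\Big(1-\frac i{d-1+2i}\Big)\ge1-\frac{k(k-1)}{2(d+1)},
$$
and \eqref{eq:l1real} follows. The last assertion holds by dominated convergence.
\hfill$\square$

\begin{rem}\label{rem:final}{\rm
The exponents in Proposition~\ref{prop:complex} have to be raised. Fix $q$, take $m=n$ and $t=|z|^2=\exp(-n^{-3/2})$, and let $n\to\infty$. Then $t^n\to1$, while $t^\La\to0$ because $\La\ge n^2/(q-1)$. By \eqref{eq:global},
$$
\sup_{m,n}\ \max_{z\in\overline\D}|R^{q-2}_{m,n}(z)-z^m\overline z^n|\ge1-\frac1{q-1}.
$$
For the same reason the factor $(1-|z|^2)^{-1}$ in Theorem~\ref{thm:disc} cannot be replaced by an absolute constant.

Our constructions preserve the parity of $k$ and the difference $m-n$. They therefore send even functions to even functions, and functions of $|z|$ to functions of $|z|$. The two extremal functions are of these types. Hence Theorems~\ref{thm:real} and \ref{thm:main} also hold, with the same best constants, for the real projective space of dimension $d$ and the complex projective space of complex dimension $q-1$.
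}\end{rem}

\begin{thebibliography}{99}

\bibitem{BPP1} C. Berg, A. P. Peron and E. Porcu, Orthogonal expansions related to compact Gelfand pairs, Expo. Math. 36 (2018), 259--277.

\bibitem{BPP2} C. Berg, A. P. Peron and E. Porcu, Schoenberg's theorem for real and complex Hilbert spheres revisited, J. Approx. Theory 228 (2018), 58--78. References are to the version arXiv:1701.07214.

\bibitem{BP} C. Berg and E. Porcu, From Schoenberg coefficients to Schoenberg functions, Constr. Approx. 45 (2017), 217--241.

\bibitem{BG} D. Bilyk and P. Grabner, Positive definite singular kernels on two-point homogeneous spaces, arXiv:2410.22104.

\bibitem{BMP} P. G. Bissiri, V. A. Menegatto and E. Porcu, Relations between Schoenberg coefficients on real and complex spheres of different dimensions, SIGMA 15 (2019), 004.

\bibitem{CR} J. P. R. Christensen and P. Ressel, Positive definite kernels on the complex Hilbert sphere, Math. Z. 180 (1982), 193--201.

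\bibitem{DP} S. S. Damase and J. E. Pascoe, Complete discrete Schoenberg--Delsarte theory for homogeneous spaces, arXiv:2602.09010.

\bibitem{DF} P. Diaconis and D. Freedman, A dozen de Finetti-style results in search of a theory, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 397--423.

\bibitem{GM1} J. C. Guella and V. A. Menegatto, A limit formula for semigroups defined by Fourier--Jacobi series, Proc. Amer. Math. Soc. 146 (2018), 2027--2038.

\bibitem{GM2} J. C. Guella and V. A. Menegatto, Schoenberg's theorem for positive definite functions on products: a unifying framework, J. Fourier Anal. Appl. 25 (2019), 1424--1446.

\bibitem{K} T. H. Koornwinder, The addition formula for Jacobi polynomials III: Completion of the proof, Report TW 135, Mathematisch Centrum, Amsterdam, 1972.

\bibitem{MP} V. A. Menegatto and A. P. Peron, Positive definite kernels on complex spheres, J. Math. Anal. Appl. 254 (2001), 219--232.

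\bibitem{MNPR} J. M{\o}ller, M. Nielsen, E. Porcu and E. Rubak, Determinantal point process models on the sphere, Bernoulli 24 (2018), 1171--1201.

\bibitem{Sa} R. L. \v{S}apiro, Special functions related to representations of the group $SU(n)$, of class I with respect to $SU(n-1)$ $(n\ge3)$ (Russian), Izv. Vys\v{s}. U\v{c}ebn. Zaved. Matematika (1968), no.~4, 97--107.

\bibitem{S} I. J. Schoenberg, Positive definite functions on spheres, Duke Math. J. 9 (1942), 96--108.

\bibitem{Sza} O. Sz\'asz, On the relative extrema of ultraspherical polynomials, Boll. Un. Mat. Ital. (3) 5 (1950), 125--127.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, 1975.

\end{thebibliography}

\end{document}
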